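# Exact Counting of States with Quasielectrons and Quasiholes in the Laughlin Liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the number of independent states with arbitrary numbers of quasielectrons and quasiholes in a Laughlin $1/m$ liquid on the sphere, for composite-fermion wave functions projected exactly onto the lowest Landau level. For one quasielectron we prove the mutual exclusion statistics $2-1/m$ proposed by Su, Wu and Yang, and derive their hard-core constraint. For several quasielectrons we identify the part of the space that their formula counts, and show that no constant statistics matrix counts the whole. At filling $1/m$ the entropy is that of mutual statistics $1-1/m$.

---

Electrons in the lowest Landau level (LLL) form incompressible liquids at the fillings $\nu=1/m$, whose excitations are fractionally charged quasiholes (QH) and quasielectrons (QE) [1]. Haldane proposed to characterize these quasiparticles by how the number of states open to one of them changes as others are added [2]. On a sphere, $N$ electrons with $p$ QE's and $n$ QH's enclose the flux $N_\phi=m(N-1)+n-p$. The main proposals for the number of such states have the form

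$$W_l=\binom{D_++p-1}{p}\binom{D_-+n-1}{n},\tag{1}$$

$$D_+=N+1-2(p-1)+ln,\qquad D_-=N+1-lp .\tag{2}$$

The diagonal terms are those of Ref. [3], and the mutual exclusion statistics are $\pm(l-1/m)$. Uncorrelated vortices give $l=0$, and free composite fermions (CF's) [4] give $l=1$. Su, Wu and Yang (SWY) [5] found $l=2$ in six-electron spectra with one QE, and attributed it to a hard core between QE and QH.

Numerically, LLL projection of the CF wave functions removes just the states that are absent from the Coulomb bands [6,7]. Isakov, Canright and Johnson [8] confirmed $l=2$ in further spectra with one QE, and asked for an analytical understanding of the projection. Balram, Wójs and Jain [9] inferred exclusion rules for single excitons from finite systems. These rules overcount at $\nu\le1/3$, and they suggested that a further constraint on one QE and two QH's may be needed. Bases have been constructed for a special class of two-component bosonic CF states on the disk [10].

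In this Letter we solve the QE–QH counting problem for projected CF states. We use the orthogonal LLL projection, not the Jain–Kamilla approximation [11], and allow any $N\ge3$ and $m\ge2$ (even $m$ describes bosons). The two lowest CF levels have $M$ and $M+2$ orbitals, where $M=N+n-p\ge1$. A QE is a CF in the second level, so $p\le\min(N,M+2)$, and a QH is a vacancy in the first. At fixed flux let $\mathcal T_p$ be the span of the projected states with at most $p$ QE's. As in Ref. [5], states already available with fewer quasiparticles are not counted again, so we define $W=\dim(\mathcal T_p/\mathcal T_{p-1})$. We prove that

$$\boxed{\,W=\sum_{j\ge0}(-1)^j\binom rj\binom{M+2-j}{p-j}\binom{M-j}{n-j},\qquad r=\max(0,\,n-p+3).\,}\tag{3}$$

Binomials with a negative lower entry are zero. We also obtain the angular momenta of these states and establish three further results.

(i) For $p=1$, $W=W_2$. The SWY hard-core space is exactly the orthogonal complement of the combinations that the projection removes.

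(ii) For every $p\le N/2$, $W_2$ is the rank on $\mathcal T_p$ of the amplitude for $p$ electron pairs each to have relative angular momentum $m-2$. However, $W>W_2$ whenever $p\ge2$ and $n\ge1$.

(iii) For $n\le p<N$, $\ln W=\ln W_1+O(\ln N)$. For $p\ge n+3$, $W=W_1$ exactly.

Let us first put the wave functions in algebraic form. An LLL state is a homogeneous polynomial in each spinor $(u_i,v_i)$; we set $(u_i,v_i)=(z_i,1)$ when convenient. Write $V_k$ for the polynomials in $z$ of degree at most $k$, which carry angular momentum $k/2$, with $V_k=0$ for $k<0$. Put

$$\Delta=\prod_{i<j}(u_iv_j-v_iu_j),\qquad J=\Delta^{m-1}.$$

The degree of $J$ in each spinor is $d=(m-1)(N-1)$, and $N_\phi=M-1+d$. A CF state is the projection of $J$ times a fermion state at flux $M-1$.

Apart from the usual measure factor, a first-level orbital is some $\chi\in V_{M-1}$. A second-level orbital is $\phi'-(M+1)\omega\phi$, with $\phi\in V_{M+1}$ and $\omega=\bar z/(1+|z|^2)$. Likewise $(\phi J)'-(N_\phi+2)\omega\phi J$ is a second-level orbital at flux $N_\phi$, and projects to zero. Subtracting a multiple of it to eliminate $\omega$, we find that $[\phi'-(M+1)\omega\phi]J$ projects to a fixed nonzero constant times $X_\phi J$, where

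$$X_\phi J=\phi J'-\frac{d}{M+1}\,\phi'J,\qquad X_\phi=\frac{\phi_v\,\partial_u-\phi_u\,\partial_v}{M+1}.\tag{4}$$

This operator form is standard [11]. The projection acts on each particle separately. It therefore replaces every second-level orbital by $X_\phi$, acting on the full factor $J$.

Set $q=N-p$ and $h=M+2-p$. A fermion state with $p$ particles in the second level assigns to each $p$-element set $I$ of excited particles a polynomial $F_I$, a sum of products of $\phi$'s and $\chi$'s. By antisymmetry,

$$F_I=\frac{\Delta\, f(z_I;z_{I^c})}{R_I},\qquad R_I=\prod_{i\in I,\ j\notin I}(z_i-z_j).\tag{5}$$

Here $f(x_1,\dots,x_p;y_1,\dots,y_q)$ is symmetric in each group of variables, of degree at most $h$ in each $x$ and at most $n$ in each $y$. These polynomials form a space of dimension $W_1$. We call the projected state $\Psi_f$.

The heart of the matter is the following criterion: *$\Psi_f$ lies in $\mathcal T_{p-1}$ if and only if*

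$$f(y_{c_1},\dots,y_{c_p};\,y_1,\dots,y_q)=0\tag{6}$$

*identically, for every choice of $c_1,\dots,c_p$, with repetitions allowed.* We first prove that (6) is necessary, then count its solutions, and finally prove that it is sufficient.

Suppose $\Psi_f\in\mathcal T_{p-1}$, and write $\partial_I=\prod_{i\in I}\partial/\partial z_i$. Moving the derivatives in (4) to the left gives an identity

$$\sum_{|I|\le p}\partial_I\,(G_I\,J)=0,\tag{7}$$

with polynomials $G_I$, and with $G_I=F_I$ for $|I|=p$. After averaging over permutations with the appropriate sign, the $G_I$ with $|I|=k$ have the form (5) for some polynomial $f_k$, and $f_p=f$.

Fix distinct real numbers $y_1,\dots,y_q$, and let $\mu_c$ be the number of times $c$ occurs among $c_1,\dots,c_p$. Divide the $N$ particles into clusters $\Gamma_c$ of sizes $\mu_c+1$. Let $c(i)$ be the cluster of particle $i$, and put

$$z_i=y_{c(i)}+\epsilon\, t_i .$$

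We multiply (7) by $e^{-|t|^2/2}$ and integrate over the real region $\Omega$ in which the $t_i$ increase within each cluster.

Integrating by parts, one variable $i\in I$ at a time, produces no boundary terms. Indeed, the boundaries lie on walls $z_i=z_j$. If $j\notin I$, then $G_IJ$ vanishes on the wall to order at least $m-1$, and the remaining derivatives do not lower this order. If $j\in I$, the order is at least $m$, and they lower it by at most one. In both cases a zero survives, since $m\ge2$.

Each derivative is thus replaced by $t_i/\epsilon=(z_i-y_{c(i)})/\epsilon^2$, and we obtain

$$\sum_{k=0}^p\epsilon^{-2k}\int_\Omega e^{-|t|^2/2}\,\Delta(z)^m\,S_k(z)\,dt=0,\tag{8}$$

$$S_k(z)=\sum_{|I|=k}\frac{f_k(z_I;z_{I^c})}{R_I}\prod_{i\in I}\big(z_i-y_{c(i)}\big).\tag{9}$$

Now $\Delta S_k$ is a polynomial, antisymmetric within each cluster. It is therefore divisible by $\Delta_0$, the product of the Vandermonde determinants of the clusters. Hence $S_k$ is regular at the point $z^0$ defined by $\epsilon=0$, and $\Delta^mS_k=\Delta_0^mU_k$ with $U_k$ a polynomial. Cancel the common power of $\epsilon$ coming from $\Delta_0^m$ in (8), multiply by $\epsilon^{2p}$, and let $\epsilon\to0$. What remains is

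$$U_p(z^0)\int_\Omega e^{-|t|^2/2}\,\Delta_0(t)^m\,dt=0 .$$

The integrand has one sign on $\Omega$, and $\Delta/\Delta_0\ne0$ at $z^0$. Therefore $S_p(z^0)=0$.

To evaluate $S_p(z^0)$, group the sets $I$ by the numbers $|I\cap\Gamma_c|$. If the sets of a group contain a whole cluster $\Gamma_c$, their sum is $\prod_{i\in\Gamma_c}(z_i-y_c)$ times a function that is regular at $z^0$, by the same antisymmetry argument. Such a group contributes nothing. Since $I$ omits $q$ particles and there are $q$ clusters, the only other group omits exactly one particle from each cluster. Its limit is

$$\frac{f(y_{c_1},\dots,y_{c_p};y)}{\prod_{c\ne c'}(y_c-y_{c'})^{\mu_c}}\ \prod_c\ \sum_{j\in\Gamma_c}\ \prod_{i\in\Gamma_c\setminus j}\frac{t_i}{t_i-t_j}.\tag{10}$$

Each sum over $j$ equals 1, being the Lagrange interpolation of the constant 1 evaluated at $t=0$. This proves (6) for distinct real $y$'s, and hence as a polynomial identity.

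We next solve (6). A symmetric polynomial of degree at most $n$ in each $y_c$ is the same thing as a form of degree $n$ in the $q+1$ coefficients of $B(z)=\prod_c(z-y_c)$. So $f$ is a section of $\mathrm{Sym}^pV_h\otimes\mathcal O(n)$ on the projective space $\mathbb P^q$ of polynomials $B\in V_q$. Let $E$ be the vector bundle with fibers

$$E_B=V_h/(B\,V_{h-q}),$$

a Schwarzenberger bundle when $h\ge q$ (see Ref. [12]). Note that $\dim V_{h-q}=r$. When $B$ has $q$ distinct roots, evaluation at the roots embeds $E_B$ in $\mathbb C^q$. Thus (6) says precisely that $f$ maps to the zero section of $\mathrm{Sym}^pE\otimes\mathcal O(n)$.

This last bundle is resolved by the complex with terms

$$\Lambda^jV_{r-1}\otimes\mathrm{Sym}^{p-j}V_h\otimes\mathcal O(n-j),\qquad 0\le j\le\min(p,r).\tag{11}$$

The complex is a resolution because, on each fiber, it is the degree-$p$ part of the Koszul complex of $r$ independent linear forms, namely a basis of $BV_{h-q}$. In every term $n-j\ge-1$. This is clear for $p\le1$, and for $p\ge2$ it follows from $r\le n+1$. These line bundles have no higher cohomology, so the resolution remains exact on global sections. (If $q=0$, the base is a point and $n-j\ge0$.)

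Two conclusions follow. First, as a representation of the rotation group, the space of all $f$ modulo the solutions of (6) is

$$\sum_j(-1)^j\ \Lambda^jV_{r-1}\otimes\mathrm{Sym}^{p-j}V_h\otimes\mathrm{Sym}^{n-j}V_q ,\tag{12}$$

whose dimension is the right side of (3). Second, every solution comes from the $j=1$ term:

$$f=\sum_{a=1}^p B(x_a)\,g\big(x_a;\{x_b\}_{b\ne a};y\big).\tag{13}$$

Here $g$ has degree at most $h-q$ in $x_a$, at most $h$ in the other $x$'s, and at most $n-1$ in each $y$.

It remains to show that (13) implies $\Psi_f\in\mathcal T_{p-1}$. We return to spinors. Let $\partial^I$ denote any product of one derivative, $\partial_{u_i}$ or $\partial_{v_i}$, for each $i\in I$. Let $\mathcal J_k$ be the ideal generated by all $\partial^IJ$ with $|I|\le k$. For forms $a,b$ of degree $M$ in one spinor, Euler's identity gives

$$a\,\partial_u+b\,\partial_v=X_{av-bu}+\chi\,(u\partial_u+v\partial_v)\tag{14}$$

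for some form $\chi$ of degree $M-1$. The last operator acts on $J$ as multiplication by $d\chi$, that is, as a first-level orbital. Applying (14) to each particle shows two things.

(a) An element of $\mathcal J_k$ of degree $N_\phi$ in every spinor is the projection of $J$ times a two-level function with at most $k$ excited particles. If the element has the exchange symmetry of $\Delta^m$, that function may be antisymmetrized, so the element lies in $\mathcal T_k$.

(b) Define the symbol of an operator by the substitution $\partial_u\to v$, $\partial_v\to-u$, so that $X_\phi$ has symbol $\phi$. Modulo $\mathcal J_{p-1}$, the term of $\Psi_f$ belonging to $I$ may be computed from any polynomial combination of the $\partial^I$ whose symbol is $F_I$.

By (5), (13) and the degree bounds on $g$, the form $F_I$ is a sum over $i\in I$ of terms divisible by

$$J_i=\prod_{j\ne i}(u_iv_j-v_iu_j).$$

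The quotient has degree $M\ge1$ in each spinor of $K=I\setminus\{i\}$. Each such term is therefore the symbol of a sum of operators $\gamma\,X_{\psi J_i}\,\partial^K$. Here $X$ acts on particle $i$, $\psi$ is a form in $(u_i,v_i)$, and $\gamma$ is a polynomial in the other spinors. Since $J$ depends on particle $i$ only through $J_i^{m-1}$,

$$X_{\psi J_i}J=\frac{m-1}{M+1}\,\big(\psi_v\,\partial_{u_i}J_i-\psi_u\,\partial_{v_i}J_i\big)\,J .\tag{15}$$

Apply $\partial^K$ to (15). The right side lies in $\mathcal J_{p-1}$, and so does every term on the left in which a derivative falls on the coefficients of $X_{\psi J_i}$. Hence $X_{\psi J_i}\partial^KJ\in\mathcal J_{p-1}$. By (b), $\Psi_f\in\mathcal J_{p-1}$, and by (a), $\Psi_f\in\mathcal T_{p-1}$. This completes the proof of the criterion (6), of the count (3), and of the multiplet content (12).

The simplest case with both species present is $p=1$. Equation (3) gives

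$$W=(N+n+1)\binom{N+n-1}{n}-(n+2)\binom{N+n-2}{n-1}=(N+1+2n)\binom{N+n-2}{n},\tag{16}$$

which is $W_2$. For $N=6$ and $n=1,2,3$ these are the numbers 45, 165 and 455 of Ref. [5]. The states removed by the projection form $V_{n+1}\otimes\mathrm{Sym}^{n-1}V_{N-1}$. For $n=1$ this is the known $L=1$ exciton [6]. For $n=2$ and $N\ge4$ it consists of the four multiplets $L=N/2-2,\dots,N/2+1$, which for $N=6$ are those discarded by SWY. An $L=1$ exciton and a spectator QH account for only three of them. The lowest supplies the three-body constraint suggested in Ref. [9].

To see what $W_2$ counts for general $p\le N/2$, we bring particles together in pairs, a device familiar from zero-mode counting for paired states [13]. By the orders of vanishing found after (7), every state of $\mathcal T_p$ is divisible by $\Delta^{m-2}$. Define its pair amplitude by dividing by $\prod_{a=1}^p(z_{2a-1}-z_{2a})^{m-2}$ and then setting $z_{2a-1}=z_{2a}=w_a$. A term $\partial_I(G_IJ)$ contributes only if $I$ meets every pair, and the $2^p$ such sets contribute equally. If $y'$ denotes the $N-2p$ unpaired coordinates, the amplitude of $\Psi_f$ is a nonzero constant times

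$$f(w;\,w,y')\ \prod_{a<b}(w_a-w_b)^{4m-2}\prod_{a,j}(w_a-y'_j)^{2m-1}\prod_{j<k}(y'_j-y'_k)^m .\tag{17}$$

We need one elementary fact. *Let $A\in V_p$, $C\in V_s$ and $h'\ge s$. Every form of bidegree $(h'+n,n)$ in $(A,C)$ is a form of bidegree $(h',n)$ in $(A,AC)$.*

To prove it, note that the coefficients of $AC$ are $B_k=\sum_{i=0}^sA_{k-i}C_i$. The maximal minor of this linear system with indices $k_0<\dots<k_s$ has diagonal term $\prod_iA_{k_i-i}$. These terms run once through all monomials of degree $s+1$ in $A$. Every other term of a minor has a strictly larger sum of squared indices than its diagonal term. The minors therefore span all forms of degree $s+1$. By Cramer's rule, $C_i$ times any form of degree at least $s+1$ in $A$ is then a combination of the $B_k$, with coefficients of degree one less in $A$. Doing this $n$ times proves the fact.

Apply it with $A=\prod_a(z-w_a)$, $C=\prod_j(z-y'_j)$, $s=N-2p$ and $h'=h=s+n+2$. It follows that $f(w;w,y')$ ranges over all polynomials symmetric in each group, of degree at most $h+n$ in each $w_a$ and at most $n$ in each $y'_j$. The rank of the pair amplitude is thus

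$$\binom{h+n+p}{p}\binom{N-2p+n}{n}=W_2 .\tag{18}$$

The SWY formula therefore counts the conditions (6) in which $c_1,\dots,c_p$ are distinct.

For $p\ge2$ and $n\ge1$ the conditions with repeated indices are not redundant. Consider the divided difference

$$f=\sum_{a=1}^p\frac{B(x_a)}{\prod_{b\ne a}(x_a-x_b)} .\tag{19}$$

It is a polynomial of degree at most $q-p+1\le h$ in each $x$ and at most 1 in each $y$, and its pair amplitude vanishes. At $x_1=\dots=x_p=y_1$, however, it equals $B^{(p-1)}(y_1)/(p-1)!$, which is not identically zero. Hence $W>W_2$, which proves (ii). The cases $p\le1$ and $n=0$, where $W=W_2$, already fix all four entries of a constant statistics matrix, just as in Ref. [5]. So no such matrix reproduces $W$.

We can now derive the hard core. For $p=1$, label the states as SWY do, by uncorrelated vortices of angular momentum $N/2$. The QE has an orbital $\xi\in V_N$. The QH's are described by a form $H$ of degree $n$ in the coefficients of $P(z)=\prod_{i=1}^N(z-z_i)$; for QH's at $\eta_1,\dots,\eta_n$ it is $H=\prod_aP(\eta_a)$. To the label $\xi\otimes H$ we attach the state $\Psi_f$ with $f=\xi(x)H$. All $f$ are combinations of these, by the fact just proved with $s=N-1$ and $h'=N$.

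According to (6), a combination of labels gives a state in $\mathcal T_0$ exactly when it is annihilated by all the functionals

$$\xi\otimes H\ \longmapsto\ \xi(w)\,H\big[(z-w)^2C(z)\big],\qquad w\in\mathbb C,\quad C\in V_{N-2}.\tag{20}$$

The zero is double because the excited particle and one unexcited particle both sit at $w$. In the product inner product of the vortices, (20) is the overlap with a state that has the QE in the coherent state at $w$ and all QH's in one orbital with a double zero at $w$. By polarization, these states span all those with the QE at a point where every QH orbital has a double zero.

This is the space SWY obtain by inserting the square of a QE–QH Jastrow factor and integrating over the quasiparticle positions. Their hard-core space with $l=2$ is therefore the orthogonal complement of the kernel, and it maps isomorphically onto $\mathcal T_1/\mathcal T_0$. This proves (i).

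Published data also test the case $p=2$. Those bands include states with a single CF in the third level, but such states already lie in $\mathcal T_2$. A third-level orbital acts as a second-order operator in one spinor [11], whose action on $J$ is fixed modulo $\mathcal J_1$ by its symbol in $V_{M+3}$. These symbols are spanned by those of $X_\phi L^{(i)}$, where $L^{(i)}$ is a rotation generator of the same particle. Since $L^{(i)}J=-\sum_{j\ne i}L^{(j)}J$, the resulting states lie in $\mathcal J_2$, and (a) applies.

For $N=6$, $p=2$, $n=1$, Eq. (3) gives 93, the size of the Coulomb band in Ref. [8], whereas $W_2=84$. That work attributed the difference to the third level. For $N=7$ and $p=n=2$, Eq. (12) gives the multiplicities

$$2,\ 2,\ 5,\ 4,\ 7,\ 5,\ 7,\ 5,\ 6,\ 3,\ 3,\ 1,\ 1\qquad(L=0,\dots,12),$$

in agreement with every entry of the corresponding column of Table I in Ref. [7].

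Finally we consider finite quasiparticle densities, for which the competing statistics matrices give different thermodynamics [14]. If $r=0$, Eq. (3) reads $W=W_1$. If $r>0$, then $r=h-q+1$, and $W$ is the coefficient of $\alpha^p\beta^n$ in

$$\frac{(1-\alpha\beta)^r}{(1-\alpha)^{h+1}(1-\beta)^{q+1}} .$$

Writing $1-\alpha\beta=(1-\alpha)+\alpha(1-\beta)$, and using $r\le M$, we get a sum of nonnegative terms:

$$W=\sum_{i=0}^r\binom ri\binom{N-1}{p-i}\binom{M-i}{n}.\tag{21}$$

Its largest term gives the entropy at any fixed densities, up to $O(\ln N)$.

If $n\le p<N$, then $M\le N$, and the $i=0$ term alone is at least $W_1/(N+2)^3$. Since $W\le W_1$, this proves (iii). At $\nu=1/m$, with $n=p=\rho N$ and $\rho\le1/2$, we also have

$$\frac{W_2}{W_1}=\prod_{k=0}^{p-1}\Big(1+\frac{p}{N+2-k}\Big)\Big(1-\frac{p}{N-k}\Big)\le e^{-\rho^3N}.\tag{22}$$

Thus the assignment $2-1/m$, although exact for one QE, counts an exponentially small fraction of the states at a finite density of pairs. The entropy there is that of mutual statistics $1-1/m$.

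These results concern the space of trial states, with the CF quasielectron in place of the Laughlin operator used in Ref. [5]. That this space matches the bands of the Coulomb spectrum remains a numerical observation [6–9]. For $p\ge3$ a full CF band can also contain further states involving higher CF levels, which $W$ does not count.
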